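# Countable graphs without isomorphic ultrapowers: a short proof

Claude

*Autonomous unpublished manuscript*

*Abstract:* We give a short proof of Shelah's theorem that, consistently, two elementarily equivalent countable graphs have no isomorphic ultrapowers over $\omega$, while some ultrafilter on $\omega$ saturates all ultraproducts of finite structures. We also show that the second assertion fails in the random real model.

## Contents

§1. *One pair of graphs against all ultrafilters.*
We reduce the theorem to four properties of the reals, and obtain these by alternating two forcings with closed sets.

§2. *Random reals alone are not enough.*
In the random real model, sparse pseudorandom graphs and their complements have ultraproducts that are elementarily equivalent and never isomorphic.

§A. *Appendix.*
We prove by fusion that the iteration of §1 is ${}^\omega\omega$-bounding.

## 0. Introduction

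Under the continuum hypothesis, elementarily equivalent countable structures have isomorphic ultrapowers modulo any nonprincipal ultrafilter on $\omega$ [Keisler]. On larger index sets a suitable ultrafilter exists in ZFC [Sh 13]. On $\omega$ some hypothesis is needed. Theorem 1.1 of [Sh 326] gives a model in which (i) two elementarily equivalent countable graphs have no isomorphic ultrapowers at all, although (ii) one ultrafilter saturates every ultraproduct of finite structures. Part (i) is also presented in [Abraham]. For structures of size at most the continuum, Keisler's conclusion is equivalent to CH [GoSh].

The closest later work is [Goto], where a version of (i) is proved in the random real model. The example there is an ordered union of finite bipartite graphs together with a countable elementary extension, and the ultrapowers are distinguished by comparing final segments of their components. Relying on Remark 1.2 of [Sh 326], the end of §4 of [Goto] (arXiv version) states that the isomorphism assertion of (ii) also holds in the random model. We show in §2 that it fails there, so that model does not give the whole theorem.

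Our proof of the whole theorem makes three simplifications.

- The example is a single graph with no added order. Its ultrapowers are distinguished from those of its companion by one covering property, with no analysis of components or of limit theories of finite graphs.
- The forcing with trees carrying logarithmic measures ([Sh 326], 1.14–1.22) is replaced by random forcing.
- The general preservation theorem ([Sh 326], A2) is replaced by a direct fusion argument. For both of our forcings, the fusion step consists of taking a finite union of closed sets.

Several ingredients are borrowed. The overall plan, property (P3), the forcing in 1.12 and the ultrafilter recursion come from [Sh 326]; for the recursion see also [ElRu]. Taking a nonstandard companion and covering its ultrapower by means of a dominating family follows [Goto]. On a two-letter alphabet the forcing in 1.12 is splitting forcing, for which similar fusion arguments appear in [Schilhan, §4]. The Appendix uses the method of [BaLa], applied to a variant of the strong bounding property of [GJSh].

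The only iteration theorem we quote is the basic one on properness and chain conditions, stated in A1. As in [Sh 326], $p\le q$ means that $q$ is the stronger condition.

## §1. One pair of graphs against all ultrafilters

**1.1 Theorem.** *Assume CH in $V$. There is a proper forcing $\mathcal P$ of size $\aleph_2$ with the $\aleph_2$-chain condition, hence preserving cardinals and cofinalities, which forces $2^{\aleph_0}=\aleph_2$ and the following.*

*(i) Some countable graphs $\Gamma\equiv\Delta$ satisfy $\Gamma^\omega/\mathcal F_1\not\cong\Delta^\omega/\mathcal F_2$ for all ultrafilters $\mathcal F_1,\mathcal F_2$ on $\omega$.*

*(ii) For some nonprincipal ultrafilter $\mathcal F$ on $\omega$, any two elementarily equivalent $\mathcal F$-ultraproducts of finite structures for a countable language are isomorphic. If $2^{\aleph_1}=\aleph_2$ in $V$, then all $\mathcal F$-ultraproducts of such structures are saturated.*

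**1.2 Remark.** The statement in [Sh 326] mentions only CH, but its proof starts from GCH (see 1.8 there), and the proviso on $2^{\aleph_1}$ cannot be dropped. Indeed, a nonprincipal ultraproduct of the two-sorted structures $(n,P(n),\in)$ has size $2^{\aleph_0}=\aleph_2$. Fix $\aleph_1$ elements of its first sort. If the ultraproduct is saturated, each subset of these is cut out by an element of the second sort, so $2^{\aleph_1}=\aleph_2$. Forcing that preserves cardinals cannot lower $2^{\aleph_1}$. (The same count appears in [Goto, §3].)

**1.3 Notation.** The graph $\Gamma$ has three disjoint kinds of vertices:

- *points*, the natural numbers;
- *sets*, the nonempty finite sets of points;
- *labels* $\ell_1,\ell_2,\dots$

Each set $s$ is joined to its members and to $\ell_{|s|}$. There are no other edges.

The three kinds are definable from the edge relation. A point is within distance 3 of every vertex. No other vertex has this property, since two distinct labels are at distance at least 4, as are two disjoint sets of different sizes. The sets are the neighbours of points, and the labels are the remaining vertices. We use these words in any model of the theory of $\Gamma$.

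Any $k$ or fewer points have a common neighbour adjacent to $\ell_k$. By compactness there is therefore a countable $\Delta\equiv\Gamma$ with a label $c$ such that

$$\text{any finitely many points of }\Delta\text{ have a common neighbour adjacent to }c.\tag{$*$}$$

**1.4 The model.** For $b:\omega\to\omega\setminus\{0\}$, write $X_b=\prod_n b(n)$, where $b(n)=\{0,\dots,b(n)-1\}$. A *partial function below $b$* is a function $g$ on an infinite subset of $\omega$ with $g(n)<b(n)$ throughout its domain. Our extension will have the following properties.

- **P1.** There are $f_i\in{}^\omega\omega$ $(i<\omega_1)$ such that every member of ${}^\omega\omega$ is bounded everywhere by some $f_i$.
- **P2.** If $k\in{}^\omega\omega$, and $S_i(n)\subseteq\omega$ has at most $k(n)$ elements for $i<\omega_1$ and $n<\omega$, then there is $x\in{}^\omega\omega$ such that, for each $i$, we have $x(n)\notin S_i(n)$ for all large $n$.
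- **P3.** Given $b$ and at most $\aleph_1$ partial functions below $b$, some $x\in X_b$ agrees with each of them infinitely often.
- **P4.** $2^{\aleph_0}=\aleph_2$.

**1.5 Proposition.** *(P1) and (P2) imply that $\Gamma,\Delta$ satisfy 1.1(i).*

*Proof:* No label of $\Gamma$ satisfies $(*)$, so $\Gamma\not\cong\Delta$. Principal ultrapowers are copies of these graphs and nonprincipal ones are uncountable. We may therefore assume that both ultrafilters are nonprincipal. Consider the property:

$(\dagger)$ Some label has a family of at most $\aleph_1$ neighbours such that every point is adjacent to a member of the family.

It holds in $\Delta^\omega/\mathcal F_2$. List the points of $\Delta$ as $e_0,e_1,\dots$, and by $(*)$ choose $s_m$ adjacent to $c,e_0,\dots,e_m$. With $f_i$ as in (P1), the vertices $v_i=(s_{f_i(n)})_n/\mathcal F_2$ are neighbours of the label $c$. Every point has the form $(e_{h(n)})_n/\mathcal F_2$, and it is adjacent to $v_i$ whenever $h\le f_i$.

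It fails in $\Gamma^\omega/\mathcal F_1$. A label has the form $(\ell_{k(n)})_n/\mathcal F_1$, and each of its neighbours is represented by a sequence of sets $S(n)$ with $|S(n)|=k(n)$. Given $\aleph_1$ such sequences, (P2) supplies a point $x/\mathcal F_1$ adjacent to none of the corresponding vertices. ∎

**1.6 Proposition.** *(P3) and (P4) imply the isomorphism assertion of 1.1(ii). If also $2^{\aleph_1}=\aleph_2$, they imply the saturation assertion for the same ultrafilter.*

*Proof:* Suppose first that $2^{\aleph_1}=\aleph_2$. A *task* is a nonempty family $\mathcal Y$ of at most $\aleph_1$ sequences $Y=(Y(n))_n$, closed under coordinatewise intersection, with $Y(n)\subseteq b(n)$ for a single function $b$. List all tasks as $(\mathcal Y_\alpha)_{\alpha<\omega_2}$.

We build an increasing sequence $(\mathcal B_\alpha)_{\alpha<\omega_2}$ of families of infinite subsets of $\omega$, each of size at most $\aleph_1$ and closed under finite intersections. Begin with the cofinite sets and take unions at limits. At stage $\alpha$, consider the sets

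$$\{n\in B:Y(n)\ne\emptyset\}\qquad(B\in\mathcal B_\alpha,\ Y\in\mathcal Y_\alpha).\tag{1}$$

If one of them is finite, let $\mathcal B_{\alpha+1}=\mathcal B_\alpha$. Otherwise choose, on each of them, a function $g_{B,Y}$ with $g_{B,Y}(n)\in Y(n)$. By (P3), some $x_\alpha\in X_b$ agrees infinitely often with every $g_{B,Y}$. The sets $\{n\in B:x_\alpha(n)\in Y(n)\}$ are then infinite, and we add them all to obtain $\mathcal B_{\alpha+1}$. This preserves closure under intersections. Let $\mathcal F$ be any ultrafilter containing all the $\mathcal B_\alpha$.

Consider a type over at most $\aleph_1$ parameters in $\prod_n A_n/\mathcal F$, where $A_n$ has universe $b(n)$. Close it under conjunction and fix representatives for the parameters. For each of its formulas $\varphi$, let $Y_\varphi(n)$ be the solution set of $\varphi$ in $A_n$. These sequences form a task $\mathcal Y_\alpha$. By Łoś's theorem the sets (1) belong to $\mathcal F$, so they are infinite. Thus $x_\alpha$ was defined, and $x_\alpha/\mathcal F$ realizes the type.

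The ultraproducts are therefore $\aleph_2$-saturated and of size at most $\aleph_2$. So they are saturated, and each is finite or of size exactly $\aleph_2$. Elementarily equivalent ones are consequently isomorphic.

Now drop the assumption on $2^{\aleph_1}$. By (P4), choose $A\subseteq\omega_2$ coding all reals and a surjection $\omega_1\to\xi$ for each nonzero $\xi<\omega_2$. Then $L[A]$ has the same reals, $\omega_1$ and $\omega_2$ as the universe. It satisfies (P3), since the witnesses required there are reals. It also satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, since by condensation each of its subsets of $\omega_1$ lies in $L_\gamma[A\cap\xi]$ for some $\gamma,\xi<\omega_2$.

Construct $\mathcal F$ in $L[A]$. It is an ultrafilter in the universe as well. Up to isomorphism, each sequence of finite structures for a countable language is coded by a real, so $L[A]$ contains it and computes its ultraproduct correctly. The isomorphisms found in $L[A]$ are the ones required. ∎

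**1.7 Outline of the construction.** Call a forcing notion *strongly bounding* if it carries relations $\le_n$ $(n<\omega)$, contained in $\le$ but not necessarily transitive, such that:

- **(a)** Every increasing sequence $(p_n)$ with $p_n\le_n p_{n+1}$ for all large $n$ has an upper bound.
- **(b)** For every $p$, every $n$ and every name $\tau$ for an element of the ground model, there are $q$ and a finite set $w$ with $p\le_n q$ and $q\Vdash\tau\in w$.

We show in the Appendix that such forcings are proper, and that their countable support iterations are ${}^\omega\omega$-bounding: each function in the extension is bounded everywhere by one in the ground model. We iterate the following two forcings.

**1.8 Proposition.** *For each $b$ there is a strongly bounding forcing $\mathcal R_b$, of size at most $2^{\aleph_0}$, which adds an $x\in X_b$ with this property: if $(S(n))_n$ is a ground model sequence of finite subsets of $\omega$ with $\sum_n|S(n)|/b(n)<\infty$, then $x(n)\notin S(n)$ for all large $n$.*

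**1.9 Proposition.** *For each $b$ there is a strongly bounding forcing $\mathcal Q_b$, of size at most $2^{\aleph_0}$, which adds an $x\in X_b$ agreeing infinitely often with every ground model partial function below $b$.*

**1.10 Proof of Theorem 1.1.** Using CH, list the functions $b$ of $V$ as $(b_\alpha)_{\alpha<\omega_2}$ so that each occurs at cofinally many even stages and at cofinally many odd stages. Iterate with countable support, forcing with $\mathcal R_{b_\alpha}$ at even $\alpha$ and with $\mathcal Q_{b_\alpha}$ at odd $\alpha$. Each factor is computed in the intermediate model $V_\alpha$.

By A1 and A2, the iteration is proper, has the $\aleph_2$-chain condition, and has a dense subset $\mathcal P$ of size $\aleph_2$. Moreover, every subset of $\omega_1$ in the extension belongs to some $V_\alpha$ with $\alpha<\omega_2$.

By A4 and CH, the functions of $V$ witness (P1).

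For (P2), choose $b\in V$ with $b(n)\ge2^nk(n)$ for all $n$. All the $S_i$ belong to one $V_\alpha$. The real added by $\mathcal R_b$ at a later stage is as required.

For (P3), choose $b'\in V$ with $b'\ge b$. The given partial functions belong to one $V_\alpha$. Take the real $x$ added by $\mathcal Q_{b'}$ at a later stage, and replace $x(n)$ by $0$ whenever $x(n)\ge b(n)$.

Each $V_\alpha$ with $\alpha<\omega_2$ satisfies CH, so $2^{\aleph_0}\le\aleph_2$. Applying (P2) with $k\equiv1$ shows that CH fails, which gives (P4).

Finally, each proper initial segment of the iteration has a dense subset of size at most $\aleph_1$. So $V_\alpha$ has at most $(2^{\aleph_1})^V$ subsets of $\omega_1$, and $2^{\aleph_1}=\aleph_2$ holds in the extension if it holds in $V$. Now apply 1.5 and 1.6. ∎

It remains to prove 1.8 and 1.9. In both forcings the conditions are nonempty closed subsets of the compact space $X_b$, and smaller sets are stronger. For each $n$, the conditions on which the $n$-th coordinate is constant are dense. This defines the generic real $x$.

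**1.11 Proof of Proposition 1.8.** Let $\mu$ be the product of the uniform probability measures on the sets $b(n)$. Let $\mathcal R_b$ consist of the closed sets of positive measure; this is random forcing.

Given $p$ and $S$, choose $m$ with $\sum_{n\ge m}|S(n)|/b(n)<\mu(p)$. Then

$$\{y\in p: y(n)\notin S(n)\text{ for all }n\ge m\}$$

is a condition. By density, $x$ has the stated property.

Put $p\le_n q$ if $q\subseteq p$ and $\mu(q)\ge(1-2^{-n-1})\mu(p)$. Since $\prod_n(1-2^{-n-1})>0$, the intersection of a sequence as in (a) is a condition.

For (b), take a maximal family of pairwise disjoint conditions inside $p$ which decide $\tau$. It is countable, and by inner regularity it covers $p$ up to a null set. So the union $q$ of finitely many of its members satisfies $p\le_n q$. Every condition inside $q$ meets one of these members in positive measure. Hence $q$ forces $\tau$ into a finite set. ∎

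**1.12 Proof of Proposition 1.9.** Let $\mathcal Q_b$ consist of the nonempty closed $p\subseteq X_b$ such that, whenever a clopen set $C$ meets $p$, the projection of $p\cap C$ to coordinate $m$ is all of $b(m)$ for all large $m$. The whole space is a condition. So are finite unions of conditions, and nonempty relatively clopen subsets of conditions.

Given $p$ and a partial function $g$ below $b$, the set $\{y\in p:y(m)=g(m)\}$ is a condition for all large $m\in\operatorname{dom}g$. By density, $x$ has the stated property.

Write $[\eta]$ for the set of points extending the finite sequence $\eta$. An *$n$-test* is a clopen set

$$\{y\in[\eta]:y(m)=j\},\qquad \eta\text{ of length }n,\quad m<\omega,\quad j<b(m).$$

Put $p\le_n q$ if $q\subseteq p$ and $q$ meets every $n$-test that $p$ meets.

For (a), suppose that $p_n\le_n p_{n+1}$ for $n\ge n_0$, and let $p=\bigcap_n p_n$. Fix $n\ge n_0$. An $n$-test is a union of $n'$-tests for each $n'\ge n$. So an $n$-test met by $p_n$ is met by all later terms, and hence by $p$, by compactness. Thus, for $\eta$ of length $n$, the sets $p\cap[\eta]$ and $p_n\cap[\eta]$ have the same projection to each coordinate. In particular $p\neq\emptyset$. Every clopen set meeting $p$ includes some $[\eta]$ meeting $p$ with $\eta$ of length at least $n_0$. Therefore $p$ is a condition.

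For (b), for each $\eta$ of length $n$ such that $[\eta]$ meets $p$, choose a condition inside $p\cap[\eta]$ deciding $\tau$. Each chosen condition projects onto almost every coordinate. Together, therefore, they miss only finitely many of the $n$-tests met by $p$. For each missed test $C$, choose one more condition inside $p\cap C$ deciding $\tau$.

The union $q$ of all the chosen conditions satisfies $p\le_n q$. If $r\subseteq q$ is a condition, then by the Baire category theorem one of the finitely many chosen closed sets contains a nonempty relatively clopen subset of $r$. Hence $q$ forces $\tau$ into a finite set. ∎

## §2. Random reals alone are not enough

This section is not needed for Theorem 1.1. After $\aleph_2$ random reals are added to a model of CH by the measure algebra, (P1) holds, $\aleph_1$ null sets cannot cover the reals, and some set of $\aleph_1$ reals is not null [Blass, §11]. The second of these facts gives (P2), by the Borel–Cantelli lemma in $X_b$ with $b(n)>2^nk(n)$. So 1.5 alone proves 1.1(i) in that model. However, both assertions of 1.1(ii) fail there.

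**2.1 Theorem.** *Suppose that $\aleph_1$ null sets cannot cover the reals and that some set of $\aleph_1$ reals is not null. Then there are finite graphs $\Gamma_n,\Delta_n$ such that, for all nonprincipal ultrafilters $\mathcal F_1,\mathcal F_2$, the ultraproducts $\prod_n\Gamma_n/\mathcal F_1$ and $\prod_n\Delta_n/\mathcal F_2$ are elementarily equivalent but not isomorphic.*

Sequences with this property are obtained in [Sh 326, §2] from different graphs and a further iteration.

*Proof:* Choose $\Gamma_n$, with at least two vertices, so that:

1. for any disjoint vertex sets $A,B$ with $|A\cup B|\le n$, some vertex outside $A\cup B$ is adjacent to all of $A$ and none of $B$;
2. each vertex and its neighbours make up at most a fraction $2^{-n}$ of the vertices.

For fixed $n$, a random graph on $N$ vertices with edge probability $2^{-n-1}$ has both properties with probability tending to 1 as $N\to\infty$. Let $\Delta_n$ be the complement of $\Gamma_n$. It also has the first property, so both ultraproducts satisfy the complete theory of the countable random graph.

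Give the product $X$ of the vertex sets the product of the uniform measures. This measure is atomless, so our hypotheses apply to it. For $x\in X$, the set

$$Z_x=\{y\in X: y(n)\text{ is equal or }\Gamma_n\text{-adjacent to }x(n)\text{ for infinitely many }n\}$$

is null, by the second property and the Borel–Cantelli lemma.

No $\aleph_1$ of these sets cover $X$. So for any $\aleph_1$ vertices of $\prod_n\Gamma_n/\mathcal F_1$, some vertex is adjacent to none of them.

On the other hand, let $Y\subseteq X$ be nonnull and of size $\aleph_1$. For each $x$ there is $y\in Y\setminus Z_x$, and then $y(n)$ is $\Delta_n$-adjacent to $x(n)$ for all large $n$. So every vertex of $\prod_n\Delta_n/\mathcal F_2$ is adjacent to one of the at most $\aleph_1$ vertices $y/\mathcal F_2$ with $y\in Y$. ∎

## Appendix. Iteration and fusion

**A1. Countable support iteration.** We quote the following standard result ([Sh f, Chapter III, §§3–4]; see also [Abraham, §2]).

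*Assume CH. Let $(\mathcal P_\alpha)_{\alpha\le\omega_2}$ be a countable support iteration whose factors are forced to be proper and of size at most $2^{\aleph_0}$. Then $\mathcal P_{\omega_2}$ is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the forcing $\mathcal P_\alpha$ has a dense subset of size at most $\aleph_1$ and forces CH.*

Since supports are bounded in $\omega_2$, it follows that $\mathcal P_{\omega_2}$ has a dense subset of size $\aleph_2$. By the chain condition, each subset of $\omega_1$ in the extension has a name involving at most $\aleph_1$ conditions, so it appears at a stage below $\omega_2$.

**A2 Proposition.** *A strongly bounding forcing is proper.*

*Proof:* Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing the forcing, its sequence of relations $\le_n$, and a condition $p_0$. List the names for ordinals in $M$ as $(\tau_n)$. Applying (b) inside $M$, choose $p_{n+1}$ and a finite $w_n$ with $p_n\le_n p_{n+1}$ and $p_{n+1}\Vdash\tau_n\in w_n$. Each $w_n$ is a subset of $M$, so the upper bound given by (a) is $M$-generic. ∎

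Now fix a countable support iteration of strongly bounding forcings, with names for their relations $\le_n$. For $p,q\in\mathcal P_\alpha$ and finite $F\subseteq\alpha$, write $p\le_{F,n}q$ if $p\le q$ and

$$q{\restriction}\beta\Vdash p(\beta)\le_n q(\beta)\qquad\text{for all }\beta\in F.$$

**A3 Lemma.** *Given $p\in\mathcal P_\alpha$, a finite $F\subseteq\alpha$, $n<\omega$ and a $\mathcal P_\alpha$-name $\tau$ for an element of $V$, there are $q$ and a finite set $w$ with $p\le_{F,n}q$ and $q\Vdash\tau\in w$.*

*Proof:* We use induction on $|F|$, for all $\alpha$ at once. If $F$ is empty, extend $p$ to decide $\tau$. Otherwise let $\beta=\max F$.

The conditions $r{\restriction}(\beta+1)$, where $r\ge p$ decides $\tau$, are dense above $p{\restriction}(\beta+1)$. Choose a set $R$ of such $r$ whose restrictions are distinct and form a maximal antichain above $p{\restriction}(\beta+1)$. Let $\rho$ be a $\mathcal P_{\beta+1}$-name for the member of $R$ whose restriction is in the generic filter, or for a fixed member of $R$ if there is none.

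Apply (b) to the factor at $\beta$. We obtain $\mathcal P_\beta$-names $q(\beta)$ and $\sigma$ such that $\mathcal P_\beta$ forces:

$$p(\beta)\le_n q(\beta),\qquad \sigma\text{ is a finite subset of }R,\qquad q(\beta)\Vdash\rho\in\sigma.$$

Finite subsets of $R$ belong to $V$. So the induction hypothesis gives a condition $q{\restriction}\beta$ which forces $\sigma$ into a finite set and satisfies $p{\restriction}\beta\le_{F\setminus\{\beta\},n}q{\restriction}\beta$. Then $q{\restriction}(\beta+1)$ forces $\rho\in\{r_1,\dots,r_k\}$ for some $r_1,\dots,r_k\in R$.

For $\beta<\gamma<\alpha$, let $q(\gamma)$ be a name for $r_j(\gamma)$ if $\rho=r_j$, and for the trivial condition if $\rho$ is none of the $r_j$. Outside the supports of the $r_j$, take $q(\gamma)$ trivial. Thus $q$ has countable support.

Given $t\ge q$, we can strengthen $t{\restriction}(\beta+1)$ to lie above some $r_j{\restriction}(\beta+1)$. It then forces $\rho=r_j$, and so $t\ge r_j$, coordinate by coordinate. Hence $q$ forces $\tau$ to take one of the values decided by $r_1,\dots,r_k$.

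For $\gamma>\beta$, the same argument applied to $t\ge q{\restriction}\gamma$ shows that $q{\restriction}\gamma\Vdash p(\gamma)\le q(\gamma)$, because every $r_j$ extends $p$. Therefore $p\le_{F,n}q$. ∎

**A4 Theorem.** *A countable support iteration of strongly bounding forcings is ${}^\omega\omega$-bounding.*

*Proof:* Let $p_0$ be a condition and $f$ a name for a member of ${}^\omega\omega$. By A3, choose recursively $p_{n+1}$ and $h(n)<\omega$ with

$$p_n\le_{F_n,n}p_{n+1},\qquad p_{n+1}\Vdash f(n)\le h(n).$$

By the usual bookkeeping, arrange that the finite sets $F_n$ increase and that their union $D$ contains the supports of all the $p_n$.

Define an upper bound $q$ of the $p_n$ by recursion on coordinates, taking $q(\beta)$ trivial for $\beta\notin D$. Suppose that $\beta\in D$ and that $q{\restriction}\beta$ extends every $p_n{\restriction}\beta$. Then $q{\restriction}\beta$ forces that $(p_n(\beta))_n$ is increasing, and that $p_n(\beta)\le_n p_{n+1}(\beta)$ for all $n$ with $\beta\in F_n$. By (a), we can let $q(\beta)$ name an upper bound. The resulting $q$ has countable support, extends every $p_n$, and forces $f\le h$. ∎
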